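\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}

\title{Convergent cusp expansion of an $N$-body wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, near the coalescence of two particles, an $N$-body wave function is the sum of a convergent series whose first term is the general cusp condition proposed by Gao. The series is generated by 2-body zero-energy solutions and by one amplitude per partial wave. These amplitudes determine the wave function and are locally free, so the resulting set of cusp conditions is complete. The result covers Coulomb-like, inverse-square, and arbitrarily strong inverse-power repulsive singularities, including multi-term ones. For equal masses and power-law or exponential interactions, the series converges up to at least one sixth of the smallest other interparticle distance, regardless of $N$, the state, the energy, and the interaction strength. The remainder at each order is bounded by 2-body quantities derived from the rigidity. For a $1/r^\alpha$ core with $\alpha>2$, the leading term has relative error $O(r^{1+\alpha/2})$, and this exponent is optimal. As consequences, we extend the known analytic structure of Coulombic wave functions to all exponents $\alpha<2$, and show that every bound state of a Lennard-Jones system has a finite, nonzero contact. Examples show that the cusp condition can fail without a hypothesis on the potential, and that an expansion in energy derivatives of 2-body functions is in general incomplete.
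\end{abstract}

\maketitle

\section{Introduction}

Anyone who uses 2-body physics to describe a close pair inside a larger quantum system meets two difficulties. One is that the interaction is singular, and for common models of atoms it is far too singular to be treated as a perturbation. The other is that the pair has neither a definite energy nor a definite angular momentum. The remaining particles mix infinitely many of each, and a short-distance limit that holds for every component need not hold for the sum.

For the Coulomb potential these difficulties have been overcome. The cusp conditions of Kato \cite{Kato57} and of Pack and Byers Brown \cite{Pack66} have been carried to higher orders \cite{Tew08,Kurokawa,Karwowski}, and sharp global regularity results continue to appear \cite{Ming26}. The strongest local result is that of Fournais \textit{et al.} \cite{FHHS09}: near a 2-particle coalescence, $\Psi=\Psi_1+r\Psi_2$ with $\Psi_1$ and $\Psi_2$ real analytic. Its proof uses the Kustaanheimo-Stiefel transformation, which is special to $1/r$. For inverse-square singularities there are leading asymptotics \cite{FFT}, asymptotic expansions from the edge calculus \cite{Mazzeo91}, and Schauder estimates for related degenerate equations \cite{Cora25}. For stronger repulsion, two-sided heat kernel estimates are known when the singularity is an isolated point \cite{Cho25}, which is the 2-body situation.

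A theory for general potentials was proposed by Gao \cite{Gao22}. He introduced the rigidity of a wave function, classified the 2-body cusp functions $f_\ell$, and argued that an $N$-body state obeys
\begin{equation}
r\Psi\sim\sum_\ell f_\ell(r)A_\ell ,
\label{eq:gao}
\end{equation}
with $A_\ell$ independent of the pair separation $r$. The argument replaces the Hamiltonian by its separable limit and lets $r\to0$ inside a superposition of pair energies. It gives neither an error estimate nor further terms. A similar factorization underlies the generalized contact formalism \cite{GCF}, which Weiss, Lonardoni, and Gandolfi \cite{WLG} have extended to a formal series in energy derivatives of 2-body functions.

This work replaces Eq.~(\ref{eq:gao}) by an exact convergent series, with a bound on the remainder at every order and in every partial wave. It applies to all the physically allowed classes of Ref.~\cite{Gao22}. To our knowledge, no convergent expansion was previously available for general non-Coulombic singularities, and for singularities stronger than $1/r^2$ even the leading term had not been proved for $N>2$.

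We begin in Sec.~\ref{sec:2body} with the 2-body ingredients, and state the $N$-body result and its consequences in Sec.~\ref{sec:Nbody}. Section~\ref{sec:disc} gives examples that mark its limits, and Sec.~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Rigidity and the cusp operator for 2-body systems}
\label{sec:2body}

\subsection{The pair potential}

We set $\hbar^2/2\mu=1$, where $\mu$ is the reduced mass of the pair. Lengths are measured in a unit $R$, to be identified in Sec.~\ref{sec:Nbody}, and we write $b:=1/4$ throughout.

We assume that on $0<r\le1$ the pair potential is a sum $v=v_c+v_p$ of a \textit{core} and a perturbation, both real and continuous, such that
\begin{equation}
Q(r):=r^2v_c(r)+\tfrac14\ \text{ is nonincreasing},\qquad Q\ge\nu^2,\qquad r^2|v_p(r)|\le p\,r^\eta .
\label{eq:V}
\end{equation}
Here $0<\nu\le\frac12$, $0<\eta\le1$, and $p$ is finite but arbitrary. We take $\nu=\frac12$ whenever $v_c\ge0$. No upper bound is placed on the core.

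All the allowed classes of Ref.~\cite{Gao22} satisfy Eq.~(\ref{eq:V}). If the leading term of $v$ is $G/r^\alpha$ with $\alpha<2$, take $v_c=0$. If it is $\gamma/r^2$ with $\gamma>-\frac14$, take $v_c=\gamma/r^2$. If it is repulsive with $\alpha>2$, then $r^2v$ is positive and decreasing near the origin, whatever the weaker powers are. In that case take $v_c=\chi v$, with $\chi$ a nonincreasing cutoff supported in that region and equal to 1 near $r=0$.

\subsection{Cusp functions and the cusp operator}

Let $h_\ell$ be the regular zero-energy solution for the core,
\[
h_\ell''=\left[v_c+\ell(\ell+1)/r^2\right]h_\ell,\qquad h_\ell(b)=1 .
\]
It is positive and increasing. Define
\begin{equation}
(J^c_\ell g)(r):=\int_0^rG_\ell(r,s)g(s)\,ds,\qquad
G_\ell(r,s):=h_\ell(r)h_\ell(s)\int_s^r\frac{dt}{h_\ell(t)^2}.
\end{equation}
The perturbation is included by the usual Volterra iteration \cite{Newton},
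\begin{equation}
f_\ell:=\sum_{j\ge0}(J^c_\ell v_p)^jh_\ell,\qquad
J_\ell:=\sum_{j\ge0}(J^c_\ell v_p)^jJ^c_\ell .
\label{eq:fJ}
\end{equation}
The function $f_\ell$ is the cusp function of Ref.~\cite{Gao22}, normalized by $f_\ell/h_\ell\to1$ as $r\to0$. It may have nodes. We call $J_\ell$ the \textit{cusp operator}. For the sources $g$ that occur below, $\varphi=J_\ell g$ is the unique solution of
\[
\varphi''-\left[v+\ell(\ell+1)/r^2\right]\varphi=g,\qquad \varphi/f_\ell\overset{r\to0}{\longrightarrow}0,
\]
so it does not depend on how $v$ was split. The regular 2-body solution at energy $\epsilon$ is $\sum_k(-\epsilon J_\ell)^kf_\ell$.

\subsection{Rigidity as a measure of error}

Put $\nu_\ell:=[\nu^2+\ell(\ell+1)]^{1/2}$ and $\sigma_\ell:=\nu_\ell-\ell-\nu$. The $\sigma_\ell$ are nondecreasing in $\ell$, lie in $[0,\frac12)$, and all vanish if $v_c\ge0$. The size of partial wave $\ell$ and the size of order $k$ will be measured by
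\begin{equation}
\omega_\ell(r):=h_\ell(r)\,(b/r)^{\sigma_\ell},\qquad
\theta_k(r):=\begin{cases}h_0^{-1}(J_0^c)^kh_0,&\nu=\frac12,\\ r^{2k}/(2k)!,&\nu<\frac12.\end{cases}
\end{equation}
With $\Pi(r):=pr^\eta/(2\nu\eta)$, Appendix~\ref{app:2body} shows that on $0<r\le b$
\begin{gather}
\omega_\ell\le(r/b)^{\ell+\nu+1/2},\qquad
\omega_{\ell'}\le(b/r)^{|\ell-\ell'|}\omega_\ell,\qquad
\theta_k\le r^{2k}/(2k)!,
\label{eq:weights}\\
|g|\le e^{\Pi}\omega_\ell\theta_k\quad\Longrightarrow\quad|J_\ell g|\le e^{\Pi}\omega_\ell\theta_{k+1}.
\label{eq:Jbound}
\end{gather}

For $v_c\ge0$ the $\theta_k$ are governed by Gao's rigidity for the core, $\mathscr G(r)=[\int_0^rh_0^2\,ds]^{-1}$. Specifically,
\begin{equation}
\tau(r):=\theta_1(r)=\int_0^r\frac{ds}{\mathscr G(s)h_0(s)^2}
\le\min\left\{\frac{r^2}{6},\int_0^r\frac{ds}{2\sqrt{v_c(s)}}\right\},
\qquad \theta_k\le\frac{\tau^k}{k!}.
\label{eq:tau}
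\end{equation}
The quantity $\tau$ measures the sensitivity of the 2-body solution to energy. We now show that it also measures the sensitivity of the pair to all the other particles.

\section{The cusp expansion in an $N$-body quantum system}
\label{sec:Nbody}

\subsection{Convergence and completeness}

Let $x\in\mathbb R^3$ be the relative coordinate of the pair, with $r=|x|$. Let $y\in\mathbb R^n$ collect the other coordinates, mass-scaled so that the Schr\"odinger equation reads
\begin{equation}
\left[-\Delta_x+v(r)+T\right]\Psi=0,\qquad T:=-\Delta_y+W(x,y).
\label{eq:sch}
\end{equation}
Here $W$ is the rest of the potential minus the total energy, and $n=3N-3$, or $3N-6$ with the center of mass removed. The function $W$ need not be pairwise additive.

We place the origin at a configuration where the pair coalesces and no other particles collide. The unit $R$ is any length for which
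\begin{equation}
W\text{ is holomorphic, with }|W|\le w,\text{ in the complex ball }|x|^2+|y|^2<1.
\label{eq:W}
\end{equation}
The constant $w$ is arbitrary. Such an $R$ exists whenever the other interactions are real analytic away from collisions.

Let $B$ be the real unit ball. A function has finite energy if it lies in $H^1(B)$ and its product with $|v|^{1/2}$ lies in $L^2(B)$. A \textit{solution} is a finite-energy function that satisfies Eq.~(\ref{eq:sch}) weakly, tested against all compactly supported functions of finite energy. Bound and scattering states are both included.

We regard $u(r,y):=r\Psi$ as an element of $L^2(S^2)$, with norm $\|\cdot\|$, and let $P_\ell$ project on partial wave $\ell$. Set $J:=\sum_\ell J_\ell P_\ell$. A family $A_\ell(y)\in P_\ell L^2(S^2)$ is called \textit{admissible} if, for some $0<\delta\le1$, every $A_\ell$ is holomorphic in the complex ball $|y|<\delta$ and $h_\ell(\delta)\|A_\ell(y)\|$ is bounded there uniformly in $\ell$.

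Our main result is that Eqs.~(\ref{eq:V}) and (\ref{eq:W}) imply the following properties. They are proved in Appendices~\ref{app:tan}--\ref{app:series}.
\begin{enumerate}
\item For every solution, the \textit{cusp amplitudes}
\[
A_\ell(y):=\lim_{r\to0}P_\ell u(r,y)/f_\ell(r)
\]
exist near $y=0$ and form an admissible family.

\item Let $u^{(0)}:=\sum_\ell f_\ell A_\ell$. For all $K\ge0$, $\ell\ge0$, and $0<r<\frac14$,
\begin{equation}
\Big\|P_\ell\Big[u-\sum_{k<K}(JT)^ku^{(0)}\Big](r,0)\Big\|
\le C\,\|\Psi\|_{L^2(B)}\,(2K+n)!\,16^K\,\theta_K(r)\,\omega_\ell(r).
\label{eq:rem}
\end{equation}
The constant $C$ depends only on $n,\nu,\eta,p,w$. It is otherwise independent of the core.

\item At $y=0$ and for $0<r<\frac14$,
\begin{equation}
r\Psi=\sum_{k=0}^\infty(JT)^k\sum_{\ell=0}^\infty f_\ell(r)A_\ell .
\label{eq:main}
\end{equation}
The double series of terms $P_\ell(JT)^ku^{(0)}$ converges absolutely, and uniformly in the direction of $x$ and in $r\le r_1$, for every $r_1<\frac14$.

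\item Every admissible family is the family of cusp amplitudes of exactly one solution near the origin.
\end{enumerate}

We call Eq.~(\ref{eq:main}) the \textit{cusp expansion}. Its $k=0$ term is Eq.~(\ref{eq:gao}). Since the origin was arbitrary, the expansion holds at every isolated pair coalescence. Property~4 says that it contains all the local cusp conditions: the Schr\"odinger equation imposes no further relation among the amplitudes.

The range $r<R/4$ is easily expressed in physical terms. Suppose the other pair potentials are holomorphic for $\mathrm{Re}\,r>0$, as are sums and products of powers and exponentials. A complex displacement of length $\varrho$ in $(x,y)$ changes the separation vector $\mathbf r_{kl}$ of particles $k$ and $l$ by some $z$ with $|z|\le(\mu/\mu_{kl})^{1/2}\varrho$, where $\mu_{kl}$ is their reduced mass. The real part of $(\mathbf r_{kl}+z)\cdot(\mathbf r_{kl}+z)$ is at least $(r_{kl}-|\mathrm{Re}\,z|)^2-|\mathrm{Im}\,z|^2$, which is positive if $|z|<r_{kl}/\sqrt2$. Hence Eq.~(\ref{eq:W}) holds for every
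\[
R<\min\,(\mu_{kl}/2\mu)^{1/2}\,r_{kl},
\]
the minimum being over all other pairs. For equal masses the expansion thus converges for $r\le\frac16\min r_{kl}$. The particle number, the energy, and the coupling strengths do not enter this range.

\subsection{Consequences for the universal classes}

Table~\ref{tb:classes} lists the accuracy that Eq.~(\ref{eq:rem}) gives in each class.

\begin{table}[h]
\caption{Remainder in partial wave $\ell$ after $K\ge1$ terms, relative to $f_\ell$, as $r\to0$. The class names are those of Ref.~\cite{Gao22}. A multi-term potential belongs to the row of its leading term.}
\label{tb:classes}
\begin{ruledtabular}
\begin{tabular}{lll}
Class & Leading term of $v$ & Relative remainder\\
\hline
Generalized Coulomb (GC) & $G/r^\alpha$, $\alpha<2$ & $O(r^{2K})$\\
Allowed charge-dipole, repulsive & $\gamma/r^2$, $\gamma>0$ & $O(r^{2K})$\\
Allowed charge-dipole, attractive & $\gamma/r^2$, $-\frac14<\gamma<0$ & $O(r^{2K-\sigma_\ell})$\\
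Repulsive van der Waals (rVdW) & $D/r^\alpha$, $D>0$, $\alpha>2$ & $O(r^{K(1+\alpha/2)})$
\end{tabular}
\end{ruledtabular}
\end{table}

When $v_c\ge0$, the errors can also be summed over $\ell$ and compared with $f_0$. The ratio $h_\ell/h_0$ is nondecreasing in $r$ by Eq.~(\ref{eq:Ldiff}) below, so Eq.~(\ref{eq:weights}) gives
\begin{equation}
h_\ell(r)/h_0(r)\le2^{-\ell-1}/h_0(b/2),\qquad r\le b/2 .
\label{eq:sum}
\end{equation}
Therefore Eq.~(\ref{eq:gao}) holds in the quantitative form
\begin{equation}
\Big\|r\Psi-\sum_\ell f_\ell A_\ell\Big\|=O(\tau f_0).
\label{eq:lead}
\end{equation}

\subsubsection{The generalized Coulomb class}

Suppose that $r^2v=\mathcal V(r^{\lambda_1},\dots,r^{\lambda_q})$ near $r=0$, where all $\lambda_a>0$ and $\mathcal V$ is holomorphic near the origin with $\mathcal V(0)=0$. Then every solution has the local form
\begin{equation}
\Psi(x,y)=\mathcal F(x,y,r^{\lambda_1},\dots,r^{\lambda_q}),\qquad
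\mathcal F\text{ holomorphic near the origin}.
\label{eq:GC}
\end{equation}
This is proved in Appendix~\ref{app:classes}. For $v=G/r^\alpha$ with any real $\alpha<2$, the wave function is an analytic function of $x$, $y$, and $r^{2-\alpha}$. For $\alpha=1$, separating the even and odd powers of $r$ recovers the theorem of Ref.~\cite{FHHS09}.

\subsubsection{The repulsive van der Waals class}

Suppose that $r^\alpha v\to D>0$ with $\alpha>2$, and that $r^2v$ is nonincreasing near the origin. With $v_c=\chi v$ we have $f_\ell=h_\ell$ for small $r$, and $\tau=O(r^{1+\alpha/2})$. For the Lennard-Jones potential, Eq.~(\ref{eq:gao}) is therefore accurate to relative order $r^7$.

By Eq.~(\ref{eq:Ldiff}), the derivative of $\ln(h_\ell/h_0)$ with respect to $\ln r$ lies between $0$ and $\ell(\ell+1)/(2\sqrt Q)=O(\ell^2r^{\alpha/2-1})$. Thus $h_\ell/h_0$ tends to a limit $a_\ell>0$, and Eqs.~(\ref{eq:sum}), (\ref{eq:lead}), and (\ref{eq:Abound}) give
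\begin{equation}
r\Psi/f_0=A+O(r^{\alpha/2-1}),\qquad A:=\sum_\ell a_\ell A_\ell .
\end{equation}
This is the strict cusp condition of Ref.~\cite{Gao22}, now with a rate.

The limit also holds globally in $y$, including the regions where other particles collide. Suppose all pair potentials are bounded below and real analytic on $(0,\infty)$, and that $v$ is of the rVdW class. Then every normalized eigenfunction, with the center of mass removed, satisfies $r\Psi/f_0\to A$ in $L^2(S^2\times\mathbb R^n)$. In particular the radial pair distribution obeys
\begin{equation}
\lim_{r\to0}\frac{1}{f_0(r)^2}\int\|u(r,y)\|^2\,dy=\mathcal C,\qquad 0<\mathcal C<\infty .
\label{eq:contact}
\end{equation}
The contact $\mathcal C$ cannot vanish, whatever the state or its exchange symmetry. The proof is in Appendix~\ref{app:classes}.

\section{Discussions}
\label{sec:disc}

\subsection{Sharpness, and the expansion in energy derivatives}

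Take three particles of equal mass. Let the pair interact by $v=r^{-\alpha}$ with $\alpha>2$, and tie the third particle to each member of the pair by equal springs. Then $W=cr^2+c'|y|^2-E$ with $c,c'>0$, and there are product bound states. Their $s$-wave radial factor obeys $\varphi''=(v+cr^2-\epsilon)\varphi$ with $\epsilon>0$. Iterating $\varphi=f_0+J_0[(cr^2-\epsilon)\varphi]$ once gives
\[
\varphi/f_0=1-\epsilon\tau+c\,J_0(r^2f_0)/f_0+O(\tau^2).
\]
Here $f_0\propto r^{1/2}K_{1/(\alpha-2)}\big(2r^{1-\alpha/2}/(\alpha-2)\big)$, so $f_0'/f_0\sim r^{-\alpha/2}$. L'H\^opital's rule gives $\int_0^rs^jf_0^2\,ds\sim\frac12r^{j+\alpha/2}f_0^2$, and hence
\[
\tau\sim\frac{r^{1+\alpha/2}}{\alpha+2},\qquad
\frac{J_0(r^2f_0)}{f_0}\sim\frac{r^{3+\alpha/2}}{\alpha+6}.
\]
The error in Eq.~(\ref{eq:lead}) is therefore attained by a true eigenstate.

The series of Ref.~\cite{WLG} would represent $\varphi/f_0$ as a combination of the energy coefficients $\theta_k$, with $\theta_k=O(r^{2+\alpha})$ for $k\ge2$. For $\alpha>4$ the power $3+\alpha/2$ lies strictly between $1+\alpha/2$ and $2+\alpha$. No such combination then reproduces $\varphi$, even as an asymptotic series. For $\alpha=12$ it misses a term $r^9$ between $r^7$ and $r^{14}$. This does not bear on the numerical tests in Ref.~\cite{WLG}, which used nuclear potentials. It does show that the $x$ dependence of $T$ must in general be kept, as it is in Eq.~(\ref{eq:main}).

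\subsection{Beyond monotone cores}

Some hypothesis such as Eq.~(\ref{eq:V}) is needed. There is a smooth $v\ge0$ on $(0,\infty)$, and a solution in $B$ with $W=0$, for which $r\Psi/f_0$ is unbounded as $r\to0$ at every $|y|<\frac12$.

For $j\ge2$ let $r_j=2^{-j}$, $k_j=2\pi/r_j$, and $I_j=(r_j,3r_j/2)$, and let $v$ vanish on each $I_j$. Put
\[
g(r,y):=r_j^2\sin[k_j(r-r_j)]\,e^{k_j(y_1-1)}\quad\text{for }r\in I_j,
\]
and $g:=0$ elsewhere. Then $g/r$ has finite energy, because $\sum r_j^3<\infty$. Let $\Psi$ minimize the energy in $B$ with the boundary values of $g/r$. It is a nonnegative $s$-wave solution. In the region $r\in I_j$ both $\Psi$ and $g/r$ are harmonic, and $\Psi\ge g/r$ on its boundary. The maximum principle gives
\[
r\Psi\ge r_j^2e^{-2k_j}\quad\text{at }r=5r_j/4,\ |y|<\tfrac12,
\]
whatever $v$ is between the intervals.

Now make $v\ge\Lambda_j^2$ on a subinterval of $(3r_j/2,2r_j)$ of length $r_j/4$. Since the regular solution $f_0$ is positive and increasing, $f_0(1)/f_0(5r_j/4)\ge\cosh(\Lambda_jr_j/4)$. Choosing $\Lambda_j$ so that this exceeds $jr_j^{-2}e^{2k_j}$ proves the claim. Thus even exact separability does not by itself imply the cusp condition for a local solution.

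\subsection{Low densities}

If $v\ge0$ and $r^2v$ is nonincreasing everywhere, we may take $p=0$ for every $R$. The error of the leading term in partial wave $\ell$ is then at most $C(r/R)^2h_\ell\|\Psi\|_{L^2(B)}$, with $C$ depending only on $n$ and $w$. This holds even when $r$ is far outside the range of the potential, in line with the separable limit described in Ref.~\cite{Gao22}.

With an attractive well, the series still converges for $r<R/4$, but $p$ and hence $C$ grow with $R$. The leading term need not then be accurate. If the pair has an $s$-wave bound state $\varphi$ at energy $-k^2$, then $u=\varphi(r)e^{iky_1}$ is a solution with $W=0$, and it does not resemble $f_0$ for $r\gg1/k$.

\section{Conclusions and outlook}
\label{sec:conc}

We have shown that the 2-particle cusp condition is the first term of a convergent expansion of the $N$-body wave function. The guaranteed range of the expansion is set by the geometry of the other particles, its accuracy by the 2-body rigidity, and its free data by one analytic amplitude per partial wave.

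The theory is restricted to scalar central pair potentials, and the full series to configurations with a single coalescing pair. Its constant $C$ is not uniform in $N$. Anisotropic or multichannel cores, coalescences of three or more particles, and a low-density theory that first separates out the bound pair channels are natural next problems.

\appendix

\section{Derivation of the 2-body estimates}
\label{app:2body}

Let $t=\ln r$, $F_\ell:=(b/r)^{1/2}h_\ell$, and $Q_\ell:=Q+\ell(\ell+1)\ge\nu_\ell^2$. With a dot for $d/dt$, the radial equation is $\ddot F_\ell=Q_\ell F_\ell$. Up to a factor, it has exactly one solution that is bounded as $t\to-\infty$ \cite{Hartman}. This regular solution is positive and increasing, and $F_\ell,\dot F_\ell\to0$. Put $L_\ell:=\dot F_\ell/F_\ell$.

Since $Q$ is nonincreasing, $\dot F_\ell^2=2\int_{-\infty}^tQ_\ell F_\ell\dot F_\ell\ge Q_\ell F_\ell^2$. Hence
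\begin{equation}
L_\ell\ge\sqrt{Q_\ell}\ge\nu_\ell,\qquad \dot L_\ell=Q_\ell-L_\ell^2\le0 .
\label{eq:L}
\end{equation}
For $\ell'\ge\ell$, the Wronskian identity reads
\[
(L_{\ell'}-L_\ell)F_\ell F_{\ell'}=(Q_{\ell'}-Q_\ell)\int_{-\infty}^tF_\ell F_{\ell'}.
\]
By Eq.~(\ref{eq:L}), the integral is at most $F_\ell F_{\ell'}/(\sqrt{Q_\ell}+\sqrt{Q_{\ell'}})$. Thus
\begin{equation}
0\le L_{\ell'}-L_\ell\le\sqrt{Q_{\ell'}}-\sqrt{Q_\ell}\le\nu_{\ell'}-\nu_\ell .
\label{eq:Ldiff}
\end{equation}
The $t$ derivative of $\ln\omega_\ell$ is therefore at least $\ell+\nu+\frac12$. For $\ell'>\ell$, that of $\ln(\omega_{\ell'}/\omega_\ell)$ lies in $[-\frac12,\ell'-\ell]$. Integrating from $r$ to $b$ gives the first two bounds in Eq.~(\ref{eq:weights}).

Next, for $s'\le s$ we have $h_\ell(s')^2/h_\ell(s)^2\le(s'/s)^{1+2\nu}$. It follows that $h_\ell(s)^2\int_s^rh_\ell^{-2}\le s/(2\nu)$, and so, for $s'\le s\le r$,
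\[
G_\ell(r,s)h_\ell(s)\le\frac{s}{2\nu}h_\ell(r),\qquad
G_\ell(r,s)G_\ell(s,s')\le\frac{s}{2\nu}G_\ell(r,s').
\]
Since $s|v_p|/(2\nu)\le\Pi'(s)$, the ordered integrals in Eq.~(\ref{eq:fJ}) are dominated by exponential series. This gives $|f_\ell-h_\ell|\le(e^\Pi-1)h_\ell$, and bounds the kernel of $J_\ell$ by $G_\ell(r,s)e^{\Pi(r)-\Pi(s)}$.

For Eq.~(\ref{eq:Jbound}) it remains to check that $J^c_\ell(\omega_\ell\theta_k)\le\omega_\ell\theta_{k+1}$. We use
\begin{equation}
\frac{J_\ell^c(h_\ell\phi)}{h_\ell}(r)=\int_0^rds\int_0^sds'\,\frac{h_\ell(s')^2}{h_\ell(s)^2}\,\phi(s').
\label{eq:double}
\end{equation}
If $\nu=\frac12$, the ratio in the integrand is largest for $\ell=0$ by Eq.~(\ref{eq:Ldiff}), which proves the claim. The ratio is also at most 1, which gives $\theta_k\le r^{2k}/(2k)!$. If $\nu<\frac12$, we bound the ratio by $s'/s$. For $\phi=r^{2k-\sigma_\ell}$ the right side is then at most $r^{2k+2-\sigma_\ell}/(2k+2-\sigma_\ell)^2$, and $(2k+2-\sigma_\ell)^2\ge(2k+2)(2k+1)$.

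Finally let $v_c\ge0$. For $s'\le s$ we have $h_0'(s')/h_0(s')\ge\max\{1/s',\sqrt{v_c(s)}\}$, which gives the two bounds on $\tau$ in Eq.~(\ref{eq:tau}). Each $\theta_k$ is nondecreasing, so Eq.~(\ref{eq:double}) gives $\theta_{k+1}'\le\tau'\theta_k$, whence $\theta_k\le\tau^k/k!$.

\section{Analyticity in the other coordinates}
\label{app:tan}

In Appendices~\ref{app:tan}--\ref{app:series} we normalize $\|\Psi\|_{L^2(B)}=1$, and $C$ denotes constants that depend only on $n,\nu,\eta,p,w$. We write $\|\cdot\|_2$ for the $L^2$ norm in $(x,y)$, and $B_s$ for the ball of radius $s$. This appendix uses the nested-domain method of Morrey and Nirenberg \cite{MN57}, applied along the coalescence set as in Ref.~\cite{FHHS04}.

Let $\Phi$ have finite energy and solve $(-\Delta+v)\Phi=g\in L^2$. Testing with $\chi^2\Phi$, for a real Lipschitz cutoff $\chi$, gives
\[
\|\nabla(\chi\Phi)\|_2^2+\int v|\chi\Phi|^2=\|\Phi\nabla\chi\|_2^2+\mathrm{Re}\langle\chi\Phi,\chi g\rangle .
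\]
By Eq.~(\ref{eq:V}), $v\ge(\nu^2/2-\frac14)/r^2-\kappa$ for some $\kappa=\kappa(\nu,\eta,p)\ge0$. Hardy's inequality, $\|\phi/r\|_2\le2\|\nabla_x\phi\|_2$, then yields
\begin{equation}
2\nu^2\|\nabla_x(\chi\Phi)\|_2^2+\|\nabla_y(\chi\Phi)\|_2^2
\le\|\Phi\nabla\chi\|_2^2+\|\chi\Phi\|_2\big(\|\chi g\|_2+\kappa\|\chi\Phi\|_2\big).
\label{eq:cacc}
\end{equation}
The preceding identity then controls $\int|v||\chi\Phi|^2$ as well. Since $v$ does not depend on $y$, these bounds apply to difference quotients in $y$. Hence all $y$ derivatives of $\Psi$ have locally finite energy and solve the differentiated equation.

Fix a real unit vector $\xi\in\mathbb R^n$ and let $\partial_\xi:=\xi\cdot\nabla_y$. We claim that for $0<d<1$
\begin{equation}
\|\partial_\xi^m\Psi\|_{L^2(B_{1-d})}\le S_m(m/d)^m,\qquad
S_m^2:=\prod_{j=1}^m\Big(1+\frac{w+\kappa}{j}\Big),
\label{eq:tan}
\end{equation}
where the right side is 1 for $m=0$. Assume this up to order $m$, and put $a=d/(m+1)$. On $B_{1-ma}$ the norm of $\partial_\xi^m\Psi$ is at most $S_ma^{-m}$, and Cauchy's estimate gives $|\partial_\xi^jW|\le w\,j!\,(ma)^{-j}$ for $j\le m$. By the Leibniz rule, the norm of $\partial_\xi^m(W\Psi)$ there is at most $(m+1)wS_ma^{-m}$. Take $\chi=1$ on $B_{1-d}$, supported in $B_{1-ma}$, with $|\nabla\chi|\le1/a$. Equation~(\ref{eq:cacc}) gives
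\[
\|\partial_\xi^{m+1}\Psi\|^2_{L^2(B_{1-d})}\le S_m^2a^{-2m-2}\left\{1+a^2[(m+1)w+\kappa]\right\}\le S_{m+1}^2a^{-2m-2},
\]
which proves the claim.

The $S_m$ grow only polynomially in $m$. Taking $d=0.7$ and using $m^m\le e^mm!$, we see that
\[
\Psi_\zeta:=\sum_m\zeta^m\partial_\xi^m\Psi/m!
\]
converges in $L^2(B_{0.3})$ for complex $|\zeta|<0.7/e$. This disk contains $|\zeta|\le b$. By Eq.~(\ref{eq:cacc}) the partial sums also converge locally in energy, so $\Psi_\zeta$ solves Eq.~(\ref{eq:sch}) with $W$ replaced by $W_\zeta:=W(x,y+\zeta\xi)$.

Applying Eq.~(\ref{eq:cacc}) to the $y$ derivatives of $\Psi_\zeta$ bounds each of them in $H^1$ on a neighborhood of $\overline{B_b}$. By Sobolev embedding in $y$, after a cutoff, $\Psi_\zeta$ is a smooth function of $y$ with values in $H^1(\mathbb R^3)$. These bounds are locally uniform in $\zeta$, so the dependence on $\zeta$ is holomorphic in the stronger norms too. For $\phi\in H^1(\mathbb R^3)$, the Cauchy-Schwarz inequality along rays gives $\|r\phi\|^2\le r\int|\nabla\phi|^2$ on the sphere of radius $r$. Therefore $u_\zeta:=r\Psi_\zeta$ and its $y$ derivatives are continuous with values in $L^2(S^2)$, and
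\begin{equation}
\|u_\zeta(r,y)\|\le Cr^{1/2},\qquad r^2+|y|^2\le b^2,\quad|\zeta|\le b .
\label{eq:apriori}
\end{equation}

\section{Decay of the partial waves}
\label{app:barrier}

We now improve Eq.~(\ref{eq:apriori}) to
\begin{equation}
\|P_\ell u_\zeta(r,0)\|\le Ch_\ell(r),\qquad r\le b,\quad|\zeta|\le b,
\label{eq:decay}
\end{equation}
uniformly in $\ell$. The proof is a maximum principle for all partial waves at once. As in Agmon's method \cite{Agmon}, the comparison function is built from a distance function.

\textit{The coupled equations.} Let $U:=r^{-1/2}u_\zeta$, $U_\ell:=P_\ell U$, and $\mathcal D:=(r\partial_r)^2+r^2\Delta_y$. On the half-ball $\Omega=\{r>0,\ r^2+|y|^2\le b^2\}$ we have $\|U\|\le C$ and
\begin{equation}
\mathcal DU_\ell=(Q_\ell+r^2v_p)U_\ell+r^2P_\ell W_\zeta U .
\label{eq:U}
\end{equation}
By Appendix~\ref{app:tan} and this equation, $U_\ell$ is twice continuously differentiable in the interior.

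Expand $W_\zeta$ in homogeneous polynomials in $x$. Since $|y+\zeta\xi|\le\frac12$, Cauchy's estimate bounds the term of degree $i$ by $w(\sqrt2r)^i$. That term changes $\ell$ by at most $i$. Hence
\begin{equation}
\|P_\ell W_\zeta U\|\le w\sum_{i\ge0}(\sqrt2r)^i\sum_{|\ell'-\ell|\le i}\|U_{\ell'}\|.
\label{eq:couple}
\end{equation}
We will use $\sum_i(2i+1)(\sqrt2b)^i<4$.

\textit{The comparison function.} Define $z\ge0$ and $\rho$ on $\Omega$ by
\[
\sinh z:=\frac{b^2-r^2-|y|^2}{2br},\qquad\rho:=be^{-z}.
\]
Geometrically, $z$ is the hyperbolic distance to the hemisphere that bounds $\Omega$. We have $r\le\rho\le b$, with $\rho=r$ at $y=0$ and $\rho=b$ on the hemisphere. Direct differentiation in $(r,y)$ gives $r^2|\nabla\sinh z|^2=\cosh^2z$ and $\mathcal D\sinh z=\sinh z-nr/b$. Since $\cosh z\ge b/(2\rho)$, it follows that
\begin{equation}
r^2|\nabla\ln\rho|^2=1,\qquad 0\le\mathcal D\ln\rho=\frac{nr}{b\cosh z}\le8n\rho^\eta .
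\label{eq:eik}
\end{equation}

Set $\Lambda:=p+4w$, $\Gamma:=8n+(\Lambda+1)/\nu$, and
\[
Y_\ell:=F_\ell(\rho)\exp(-\Gamma\rho^\eta/\eta),\qquad Z:=r^{-\nu/2}.
\]
Write $g=\Gamma\rho^\eta$ and $L=L_\ell(\rho)$. By Eq.~(\ref{eq:eik}),
\[
\mathcal DY_\ell/Y_\ell=Q_\ell(\rho)-2Lg+g^2-\eta g+(L-g)\mathcal D\ln\rho .
\]
Where $g\le L$, this is at most $Q_\ell(\rho)-(\Gamma-8n)L\rho^\eta$. Using $L\ge\nu$, $\rho\ge r$, and the monotonicity of $Q$, we get
\begin{equation}
\mathcal DY_\ell\le\left[Q_\ell(r)-(\Lambda+1)r^\eta\right]Y_\ell\qquad\text{where }g\le L .
\label{eq:super}
\end{equation}

\textit{The maximum principle.} For $\varepsilon>0$ let
\[
M_\varepsilon:=\sup_\ell\,\sup_\Omega\frac{\|U_\ell\|}{Y_\ell+\varepsilon Z}.
\]
The quotient tends to zero as $r\to0$, uniformly in $\ell$ and $y$. It also tends to zero as $\ell\to\infty$, uniformly on compact sets, because $U$ is continuous. So if $M_\varepsilon>0$, it is attained at some $\ell$ and some point of $\Omega$. There are three cases.

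(i) The point lies on the hemisphere. Then $F_\ell(\rho)=1$, and $M_\varepsilon\le C$.

(ii) At that point $L<g$. Then $\rho>\rho_*:=(\nu/\Gamma)^{1/\eta}$. Since $L_\ell$ is nonincreasing, $L_\ell\le\Gamma$ on $[\rho,b]$. Hence $F_\ell(\rho)\ge\rho_*^\Gamma$, and again $M_\varepsilon\le C$.

(iii) The point is interior and $g\le L$. Equation~(\ref{eq:Ldiff}) gives $Y_{\ell'}\le(b/r)^{|\ell-\ell'|+1/2}Y_\ell$. With Eq.~(\ref{eq:couple}), this implies
\[
r^2\|P_\ell W_\zeta U\|\le4wr^{3/2}M_\varepsilon(Y_\ell+\varepsilon Z)=4wr^{3/2}\|U_\ell\|.
\]
Since $\mathcal D\|U_\ell\|\ge\mathrm{Re}\langle U_\ell,\mathcal DU_\ell\rangle/\|U_\ell\|$, Eq.~(\ref{eq:U}) gives $\mathcal D\|U_\ell\|\ge[Q_\ell(r)-\Lambda r^\eta]\|U_\ell\|$. At the maximum we also have $\mathcal D\|U_\ell\|\le M_\varepsilon\mathcal D(Y_\ell+\varepsilon Z)$. Using Eq.~(\ref{eq:super}) and $\mathcal DZ=\nu^2Z/4$, we obtain
\[
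r^\eta Y_\ell\le\varepsilon Z\left[\Lambda r^\eta-\tfrac34\nu^2-\ell(\ell+1)\right].
\]
The bracket is positive only for finitely many $\ell$ and for $r$ bounded away from zero. There the left side has a positive lower bound independent of $\varepsilon$. So this case cannot occur for small $\varepsilon$.

Thus $M_\varepsilon\le C$ for all small $\varepsilon$. How small $\varepsilon$ must be depends on the core, but $C$ does not. Letting $\varepsilon\to0$ and setting $y=0$ proves Eq.~(\ref{eq:decay}).

\section{Convergence and completeness}
\label{app:series}

The remaining argument is a majorant method of Cauchy-Kovalevskaya type. Its counterpart for Fuchsian equations is due to Baouendi and Goulaouic \cite{BG73}.

\textit{The majorant.} For $g(r,y)$ smooth in $y$, let $N_{\ell m}[g](r)$ be the root mean square, over real unit vectors $\xi$, of $\|P_\ell\partial_\xi^mg(r,0)\|/m!$.

If $H$ is a homogeneous polynomial of degree $d$ in $y$, then $\Delta_yH=[d(d+n-2)+\Delta_S]H$ on the unit sphere. Here $\Delta_S$ is the spherical Laplacian, which satisfies $0\le-\Delta_S\le d(d+n-2)$ on such polynomials. Also, the part of $W$ of degree $i$ in $x$ and degree $j$ in $y$ is bounded by $w(\sqrt2r)^i(\sqrt2|y|)^j$. These two facts give
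\begin{align}
N_{\ell m}[\Delta_yg]&\le(m+2)(m+n)\,N_{\ell,m+2}[g],\label{eq:ND}\\
N_{\ell m}[Wg]&\le w\sum_{i\ge0}\sum_{j=0}^m(\sqrt2r)^i\,2^{j/2}\sum_{|\ell'-\ell|\le i}N_{\ell',m-j}[g].\label{eq:NW}
\end{align}

Suppose that $N_{\ell m}[g]\le M_0e^\Pi\omega_\ell b^{-m}$ for all $\ell$, $m$, and $r\le b$. We claim that
\begin{equation}
N_{\ell m}[(JT)^kg]\le M_k\,e^\Pi\omega_\ell\,\theta_k\,c_{km}\,b^{-m-2k},\qquad
c_{km}:=\frac{(m+n+2k)!}{(m+n)!},
\label{eq:major}
\end{equation}
where $M_{k+1}=M_k[1+w/(2k+1)^2]$, so that $M_k\le CM_0$.

In the inductive step, the Laplacian is handled by Eq.~(\ref{eq:ND}) and
\[
(m+2)(m+n)c_{k,m+2}\le c_{k+1,m}.
\]
For $W$ we use Eqs.~(\ref{eq:NW}) and (\ref{eq:weights}), together with
\[
c_{k,m-j}\le c_{km}\le c_{k+1,m}/(2k+1)^2 .
\]
The sums over $i$ and $j$ contribute factors of at most 4 and 2, and $8b^2<1$. Thus $N_{\ell m}[T(JT)^kg]\le M_{k+1}e^\Pi\omega_\ell\theta_kc_{k+1,m}b^{-m-2k-2}$. Equation~(\ref{eq:Jbound}), which follows from a kernel bound and so holds for vector-valued functions, completes the step.

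All our estimates can be recentered at $(0,y)$, with $R$ replaced by $1-|y|$. They therefore hold locally uniformly in $y$, which justifies differentiating under $J$.

\textit{Property 1.} Equation~(\ref{eq:decay}) and Cauchy's estimate in $\zeta$ give $N_{\ell m}[u]\le Ch_\ell b^{-m}$. So Eq.~(\ref{eq:major}) applies to $g=u$. In particular $J_\ell P_\ell Tu=O(r^{2-\sigma_\ell}h_\ell)=o(h_\ell)$.

The difference $P_\ell u-J_\ell P_\ell Tu$ solves the homogeneous zero-energy radial equation and is $O(h_\ell)$. Since $\int_0f_\ell^{-2}\,dr$ diverges, reduction of order shows that it is a multiple of $f_\ell$. Hence the limits $A_\ell$ exist, and
\begin{equation}
u=u^{(0)}+JTu .
\label{eq:volterra}
\end{equation}
The same reasoning for the core gives $h_\ell A_\ell=P_\ell u-J^c_\ell P_\ell(v_p+T)u$. Letting $r\to b$, we find
\begin{equation}
N_{\ell m}[A_\ell]\le C(m+1)^2b^{-m}.
\label{eq:Abound}
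\end{equation}
The recentered bounds hold uniformly for $|y|<\frac12$. A homogeneous polynomial of degree $m$ is bounded on the complex unit ball by $C^m$ times its root mean square on the real unit sphere. The Taylor series of the $A_\ell$ therefore converge to them in a common complex ball, and the family is admissible.

\textit{Properties 2 and 3.} Iterating Eq.~(\ref{eq:volterra}) shows that the remainder after $K$ terms is exactly $(JT)^Ku$. Equation~(\ref{eq:major}) with $m=0$ is then Eq.~(\ref{eq:rem}). By Eq.~(\ref{eq:weights}), its right side is at most
\[
C(2K+n)^n(4r)^{2K+\ell+\nu+1/2}.
\]
Each term of the series is a difference of two consecutive remainders, and a spherical harmonic of degree $\ell$ is bounded by $\sqrt{2\ell+1}$ times its norm. This gives Property~3.

\textit{Property 4.} Uniqueness follows from Property~3, applied at each nearby $y$. For existence, take an admissible family, and use $\delta/2$ as the unit of length about any center with $|y|<\delta/2$. By Cauchy's estimate and the monotonicity of $h_\ell$, the function $g=u^{(0)}$ satisfies the hypothesis of Eq.~(\ref{eq:major}). The series (\ref{eq:main}) therefore converges near the origin, together with all its $y$ derivatives.

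Its sum obeys Eq.~(\ref{eq:volterra}). So it has the given amplitudes, solves Eq.~(\ref{eq:sch}) for $r>0$, and satisfies $\Psi=O(r^{\nu-1/2})$. Apply Eq.~(\ref{eq:cacc}) with an additional cutoff that rises from 0 to 1 on $\varepsilon<r<2\varepsilon$. The additional gradient term is $O(\varepsilon^{2\nu})$, so $\Psi$ has finite energy near the origin. By Hardy's inequality, test functions that vanish near $r=0$ are dense in the energy norm. Hence $\Psi$ is a solution.

\section{Notes on the GC and rVdW classes}
\label{app:classes}

\textit{Proof of Eq.~(\ref{eq:GC}).} Take $v_c=0$, so that $h_\ell=(r/b)^{\ell+1}$ and
\begin{equation}
J^c_\ell r^{\ell+1+s}=\frac{r^{\ell+3+s}}{(s+2)(s+2\ell+3)},\qquad s>-2 .
\label{eq:mono}
\end{equation}
Expand $\mathcal V$, $W$, and the $A_\ell$ in Taylor series, and insert them in Eqs.~(\ref{eq:fJ}) and (\ref{eq:main}). Every polynomial in $x$ is a sum of solid harmonics times even powers of $r$. Every resulting term of $\Psi$ therefore has the form
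\begin{equation}
H_{\ell m}(x,y)\,(x\cdot x)^i\prod_a(r^{\lambda_a})^{j_a},\qquad i,j_a\in\{0,1,2,\dots\},
\label{eq:terms}
\end{equation}
where $H_{\ell m}$ is a solid harmonic of degree $\ell$ in $x$ and a homogeneous polynomial of degree $m$ in $y$.

Redefine $N_{\ell m}$ as the sum of its values on the individual terms. Reduce $R$ so that the sum of the moduli of the terms of $r^2v$ is at most $pr^\eta$, with $\eta=\min\{1,\lambda_1,\dots,\lambda_q\}$. Reducing $R$ also absorbs the factor $(m+1)^2$ in Eq.~(\ref{eq:Abound}). The coefficients in Eq.~(\ref{eq:mono}) are positive, and Eqs.~(\ref{eq:ND}) and (\ref{eq:NW}) hold term by term. Hence Eqs.~(\ref{eq:Jbound}) and (\ref{eq:major}) hold for the new $N_{\ell m}$, with $g=u^{(0)}$.

Since $c_{km}/(2k)!\le2^{m+n+2k}$, the norms of all the terms have a finite sum at $r=|y|=b/4$. The coefficients in Eq.~(\ref{eq:terms}) thus grow at most geometrically in $\ell$, $m$, $i$, and the $j_a$. By the polynomial bound used after Eq.~(\ref{eq:Abound}), the series converges when $x$, $y$, and the $r^{\lambda_a}$ are replaced by small independent complex variables. Its sum is $\mathcal F$.

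\textit{Proof of Eq.~(\ref{eq:contact}).} Here $W\ge-w_0$ for some constant $w_0$. By Kato's inequality \cite{Kato72}, $|\Psi|$ is a weak subsolution of $-\Delta+v-w_0$. Choose $R$ so small that this operator is coercive, with Dirichlet conditions, on the ball $B(y)$ of radius $R$ about $(0,y)$. This choice is independent of $y$.

Let $\Phi$ solve $(-\Delta+v-w_0)\Phi=0$ in $B(y)$ with the boundary values of $|\Psi|$. Coercivity and the weak maximum principle give $|\Psi|\le\Phi$ and
\[
\|\Phi\|^2_{L^2(B(y))}\le C'\mathcal E(y),\qquad
\mathcal E(y):=\int_{B(y)}\left[|\nabla\Psi|^2+(1+|v|)|\Psi|^2\right].
\]
The function $\mathcal E$ is integrable over $\mathbb R^n$. Apply Eq.~(\ref{eq:rem}) with $K=0$ to $\Phi$, whose $W$ is constant, and sum over $\ell$ using Eq.~(\ref{eq:sum}). For small $r$ and almost every $y$, this gives
\[
\|u(r,y)\|^2/f_0(r)^2\le C''\mathcal E(y),
\]
with $C''$ independent of $r$ and $y$.

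For almost every $y$, the point $(0,y)$ is an isolated pair coalescence, and there $u/f_0\to A$. Dominated convergence gives the limit in $L^2(S^2\times\mathbb R^n)$, with $\mathcal C=\int\|A\|^2dy<\infty$.

If $\mathcal C=0$, then every $A_\ell$ vanishes, because every $a_\ell$ is positive. By Property~3, $\Psi$ vanishes on an open set. It is real analytic on the connected set of collision-free configurations, so it vanishes identically, contrary to its normalization.

\end{document}
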